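\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\B{\mathbb B}
\newcommand\D{\mathcal D}
\newcommand\Hol{\mathcal H}
\newcommand\df{\operatorname{def}}

\begin{document}
\title{Negative curves on ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curve of geometric genus $g$ on a compact ball quotient surface $X$
satisfies $C^2\ge 1-g$, and equality is known to occur only finitely often.
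We show that equality cannot even be approached: there is a $\delta>0$ such
that $C^2\ge-(1-\delta)(g-1)$ for all but finitely many curves on $X$. This
follows from an equidistribution theorem, valid for quotients of the ball and
of the bidisc, for curves that are only assumed to have asymptotically the
numerical invariants of Shimura curves. We also use Hecke correspondences to
produce ball quotients with infinitely many negative curves.
\end{abstract}

\section{Introduction}

We work over $\C$. Until Section~\ref{sect-red}, curves are reduced and
irreducible, and $g(C)$ denotes the geometric genus. A curve is
\emph{negative} if $C^2<0$. The central problem about such curves is the
following.

\begin{conjecture}[Bounded Negativity Conjecture]\label{BNC}
The self-intersection numbers of the curves on a smooth complex projective
surface are bounded below.
\end{conjecture}

Shimura curves were once the natural candidates for a counterexample, as the
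smooth ones have self-intersection proportional to $1-g$. Bauer, Harbourne,
Knutsen, K\"uronya, M\"uller-Stach, Roulleau and Szemberg \cite{BHK} showed
that only finitely many Shimura curves on a compact Hilbert modular surface
are negative. M\"oller and Toledo \cite{MT} and Koziarz and Maubon \cite{KM}
proved the same for ball quotients, by equidistribution in the manner of
Clozel and Ullmo \cite{CU}.

These theorems concern totally geodesic curves only. For an arbitrary curve
on a compact ball quotient, Miyaoka's inequality \cite{Miy} or the Schwarz
lemma gives
\begin{equation}\label{eq-old}
  K_X\cdot C\le 3(g(C)-1),\qquad C^2\ge -(g(C)-1).
\end{equation}
The second bound is attained exactly by the smooth totally geodesic curves.
This leaves three questions.

\begin{itemize}
\item[(1)] Can infinitely many negative curves come asymptotically close to
  equality in \eqref{eq-old}?
\item[(2)] Can a ball quotient carry infinitely many negative curves at all,
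  and can correspondences be used to find them?
\item[(3)] What happens for reducible curves?
\end{itemize}

Our main result answers the first.

\begin{theorem}\label{thm-main}
For every smooth compact ball quotient surface $X$ there is a $\delta>0$ such
that, apart from finitely many exceptions, every curve $C\subset X$ satisfies
$$
  C^2\ge-(1-\delta)(g(C)-1),
$$
and every curve that is negative or smooth satisfies
$K_X\cdot C\le(3-\delta)(g(C)-1)$.
\end{theorem}

This falls short of Conjecture~\ref{BNC}, which we do not settle even for
ball quotients. The bound still involves the genus, and $\delta$ is not
effective.

In Section~\ref{sect-discs} we attach to each curve an invariant measure on
the space of holomorphic discs in $X$. This device comes from the theory of
minimal surfaces in hyperbolic $3$-manifolds; see Labourie \cite{Lab}.

In Section~\ref{sect-equi} we show that curves approaching equality in the
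bound for $K_X\cdot C$ equidistribute (Theorem~\ref{thm-equi}), and we deduce
Theorem~\ref{thm-main}. The statement is modelled on the equidistribution of
small points \cite{SUZ}, with the defect in an Arakelov inequality
(cf.~\cite{VZ}) playing the part of the height. As in \cite{CU,MT,KM} we use
Ratner's theorem. Our curves are not orbits, however, so the theorem of Mozes
and Shah is not available, and mass could collect along closed geodesic
curves. For nearly Fuchsian minimal surfaces this does happen \cite{AlA}. The
key step, Proposition~\ref{prop-noatom}, is that it cannot happen for
holomorphic curves.

In Section~\ref{sect-inf} we answer the second question affirmatively, and
Section~\ref{sect-red} treats the third.

\section{Curves and holomorphic discs}\label{sect-discs}

Let $\Delta$ be the unit disc, $A=\operatorname{Aut}(\Delta)$ and
$dd^c=\frac{i}{2\pi}\partial\bar\partial$. The $A$-invariant form
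$\rho=-2\,dd^c\log(1-|z|^2)$ has integral $2g-2$ over a compact curve of
genus $g\ge2$. We treat two domains $\D$ together, each with a K\"ahler form
$\omega$, a number $\sigma$ and a standard disc $e:\Delta\to\D$:
$$
\begin{array}{llll}
  \D=\B^2, & \omega=-3\,dd^c\log(1-|z_1|^2-|z_2|^2), & \sigma=3, & e(z)=(z,0);\\[2pt]
  \D=\Delta\times\Delta, & \omega=\mathrm{pr}_1^*\rho+\mathrm{pr}_2^*\rho, & \sigma=4, & e(z)=(z,z).
\end{array}
$$
Let $G$ be the identity component of $\operatorname{Aut}(\D)$, let
$\Gamma\subset G$ be a torsion free cocompact lattice, and let
$\pi:\D\to X=\Gamma\backslash\D$ be the quotient map. Then $\omega$
represents $c_1(K_X)$, and all curves on $X$ have geometric genus at least
$2$. The lattice need be neither arithmetic nor irreducible.

\begin{lemma}\label{lem-schwarz}
Every holomorphic map $f:\Delta\to\D$ satisfies
$f^*\omega\le\frac\sigma2\rho$. If equality holds at one point, then
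$f=\gamma\circ e$ for some $\gamma\in G$, and equality holds everywhere.
\end{lemma}

\begin{proof}
For the bidisc, apply the Schwarz lemma to both components. For the ball we
may work at $0$ and assume $f(0)=0$ and $f'(0)=(t,0)$ with $t\ge0$. The
Schwarz lemma gives $\|f(z)\|\le|z|$, so $t\le1$. If $t=1$, then the first
component of $f$ is $z$, and hence the second vanishes.
\end{proof}

For a curve $C\subset X$, write its normalization as
$\widetilde C=\Lambda_C\backslash\Delta$, and let $f_C:\Delta\to X$ be the
resulting map. Integrating Lemma~\ref{lem-schwarz} shows that the
\emph{defect}
$$
  \df(C)=1-\frac{K_X\cdot C}{\sigma\,(g(C)-1)}
$$
is non-negative. We call $C$ \emph{extremal} if $\df(C)=0$. The extremal
curves are the images of those discs $\gamma e(\Delta)$ on which the
stabilizer in $\Gamma$ acts cocompactly. For irreducible arithmetic $\Gamma$
they are the Shimura curves.

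There are only countably many extremal curves, because such a disc is
determined by its finitely generated stabilizer. Indeed, in the ball its
boundary is the limit set of the stabilizer. In the bidisc it is the graph of
the unique element of $A$ that intertwines the two projections of the
stabilizer.

Let $\Hol$ be the space of holomorphic maps $\Delta\to X$ with the
compact-open topology. It is metrizable, and it is compact by
Lemma~\ref{lem-schwarz} and the Arzel\`a--Ascoli theorem. The group $A$ acts
on it by composition. A smooth real $(1,1)$-form $\eta$ on $X$ defines a
continuous function
$$
  \widehat\eta:\Hol\to\R,\qquad \widehat\eta(f)=\frac{f^*\eta}{\rho}(0).
$$

For a curve $C$, let $\nu_C$ be the image of the invariant probability
measure $da$ on $\Lambda_C\backslash A$ under $a\mapsto f_C\circ a$. It is an
$A$-invariant probability measure on $\Hol$. If $m$ is a finite signed
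measure on $\widetilde C$, with lift $\widetilde m$ to $\Delta$, then
unfolding gives
\begin{equation}\label{eq-unfold}
  \int_{\Lambda_C\backslash A}a^*\widetilde m\;da
  =\frac{m(\widetilde C)}{2g(C)-2}\;\rho .
\end{equation}
In particular
\begin{equation}\label{eq-forms}
  \int\widehat\eta\,d\nu_C=\frac1{2g(C)-2}\int_C\eta .
\end{equation}

Similarly, let $\nu_X$ be the image of the invariant probability measure on
$\Gamma\backslash G$ under
$$
  \Phi:\Gamma\backslash G\to\Hol,\qquad
  \Gamma\gamma\mapsto\pi\circ\gamma\circ e .
$$
The stabilizer of $0\in\D$ in $G$ is $U(2)$, respectively $U(1)^2$. In both
cases the average of a Hermitian form over the orbit of $e'(0)$ is a fixed
multiple of its trace with respect to $\omega$. So
$\int\widehat\eta\,d\nu_X$ is a fixed multiple of $\int_X\eta\wedge\omega$.
Taking $\eta=\omega$ determines the factor:
\begin{equation}\label{eq-haar}
  \int\widehat\eta\,d\nu_X=\frac{\sigma}{2K_X^2}\int_X\eta\wedge\omega .
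\end{equation}

\section{Negativity of curves of small defect}\label{sect-equi}

The aim of this section is the following theorem. For extremal curves it is
proved in \cite{MT,KM}.

\begin{theorem}\label{thm-equi}
Let $C_n$ be pairwise distinct curves on $X$ with $\df(C_n)\to0$. Then
$\nu_{C_n}\to\nu_X$ weakly, and
$$
  \frac{[C_n]}{K_X\cdot C_n}\longrightarrow\frac{\omega}{K_X^2}
$$
as currents on $X$.
\end{theorem}

\subsection{The possible limits}

Let $H\subset G$ be the copy of $SU(1,1)$, respectively the diagonal copy of
$A$, that preserves $e(\Delta)$. There is a surjection $H\to A$,
$h\mapsto\bar h$, with $h\circ e=e\circ\bar h$. Let $Z\subset G$ be the
pointwise stabilizer of $e(\Delta)$. It commutes with $H$. It is a circle for
the ball and is trivial for the bidisc. We write $\mathfrak g$,
$\mathfrak h$, $\mathfrak z$ for the Lie algebras.

\begin{lemma}\label{lem-lie}
A subalgebra $\mathfrak l\subset\mathfrak g$ that contains $\mathfrak h$ is
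either contained in $\mathfrak h\oplus\mathfrak z$ or equal to $\mathfrak g$.
\end{lemma}

\begin{proof}
This is well known (cf.~\cite[\S2]{MT}); we include the argument. For the
bidisc, $\mathfrak g/\mathfrak h$ is an irreducible $\mathfrak h$-module.

For the ball, $\mathfrak g=\mathfrak h\oplus\mathfrak z\oplus V$ is the
isotypic decomposition under $\mathfrak h$. Here $V=\C^2$ is the standard
module, on which $\mathfrak z$ acts by imaginary scalars. If
$\mathfrak l\not\subset\mathfrak h\oplus\mathfrak z$, then $\mathfrak l$
contains an irreducible real plane $W\subset V$.

Take restricted roots for a split torus of $H$, so that
$V=\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha}$ and
$\mathfrak g_{\pm2\alpha}\subset\mathfrak h$. Then $W$ has a basis $x,[y,x]$
with $x\in\mathfrak g_\alpha$ and $y\in\mathfrak g_{-2\alpha}$. For the
standard $\mathfrak{sl}_2$-triple containing $x$, the vector $y$ has weight
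$-4$, so $[x,[y,x]]\ne0$. Since $\Lambda^2W$ is a trivial
$\mathfrak h$-module, this bracket spans $\mathfrak z$. Hence $\mathfrak l$
contains $\mathfrak z$ and $W+iW=V$.
\end{proof}

\begin{proposition}\label{prop-limits}
Suppose that $\df(C_n)\to0$ and $\nu_{C_n}\to\nu$ weakly. Then
\begin{equation}\label{eq-dec}
  \nu=a_X\nu_X+\sum_Sa_S\nu_S ,
\end{equation}
where $S$ runs over the extremal curves, and the coefficients are
non-negative with sum $1$.
\end{proposition}

\begin{proof}
The measure $\nu$ is an $A$-invariant probability measure. We have
$\widehat\omega\le\sigma/2$ on $\Hol$, and \eqref{eq-forms} gives
$$
  \int\widehat\omega\,d\nu=\lim_n\frac\sigma2\bigl(1-\df(C_n)\bigr)=\frac\sigma2 .
$$
By Lemma~\ref{lem-schwarz}, $\nu$ is therefore supported on the image of
$\Phi$, which is homeomorphic to $\Gamma\backslash G/Z$. Let $\mu$ be the
unique $Z$-invariant lift of $\nu$ to $\Gamma\backslash G$. It is
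$H$-invariant, because $H$ commutes with $Z$ and
$\Phi(xh)=\Phi(x)\circ\bar h$.

The group $H$ is generated by unipotent one-parameter subgroups. Ratner's
theorem \cite{Rat} (see also \cite{Ein}) says that every ergodic
$H$-invariant probability measure on $\Gamma\backslash G$ is the
$L$-invariant probability measure on a closed orbit $\Gamma\gamma L$, for some
closed connected subgroup $L\supset H$. Apply this to the ergodic components
of $\mu$. By Lemma~\ref{lem-lie} there are two cases.

If $L=G$, then the component maps to $\nu_X$. Otherwise $L\subset HZ$. Since
the orbit is compact, $\gamma e(\Delta)$ then covers an extremal curve $S$.
The component maps to an $A$-invariant probability measure on the single
orbit $f_S\circ A$, and the only such measure is $\nu_S$. As there are only
countably many $S$, we obtain \eqref{eq-dec}.
\end{proof}

\subsection{No mass on extremal curves}

We compare two ways of computing $C_n\cdot S$. In cohomology, a part of $C_n$
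that runs along $S$ contributes negatively, since the normal bundle of
$\widetilde S\to X$ has negative degree. The actual intersection points all
count positively, and every crossing seen in the limit is already present on
$C_n$.

\begin{proposition}\label{prop-noatom}
For every extremal curve $S$ there is a lower semicontinuous function
$J:\Hol\to\R\cup\{+\infty\}$, bounded below, such that
$$
  \int J\,d\nu_S=\frac\sigma2-1>0,\qquad \int J\,d\nu_X=0,\qquad
  \int J\,d\nu_C=0\quad\text{for all curves }C\ne S .
$$
\end{proposition}

\begin{proof}
The divisor $\pi^{-1}(S)$ is a locally finite union of distinct discs $D_i$,
each a $G$-translate of $e(\Delta)$. Choose reduced holomorphic equations
$\ell_i$ for $D_i$ on $\D$. Fix a smooth function $\varphi\ge0$ with compact
support in $\Delta$ and $\int\varphi\rho=1$. For $f\in\Hol$ with lift
$\tilde f:\Delta\to\D$, put
$$
  I(f)=\sum_{i:\ \ell_i\circ\tilde f\not\equiv0}\ \ \sum_{z\in\Delta}
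  \varphi(z)\operatorname{ord}_z(\ell_i\circ\tilde f).
$$
This does not depend on the lift, since $\Gamma$ permutes the $D_i$.

The function $I$ is lower semicontinuous. Indeed, if $f_n\to f$, we can choose
lifts with $\tilde f_n\to\tilde f$. Any index $i$ occurring in $I(f)$ then
occurs in $I(f_n)$ for large $n$, and the corresponding inner sums converge by
Hurwitz's theorem. All other terms are non-negative.

Choose a smooth Hermitian metric on $\mathcal O_X(S)$, with first Chern form
$\theta$, and set
$$
  J=I-\widehat\theta .
$$
We compute the three integrals.

Let $C\ne S$. Applying \eqref{eq-unfold} to the pull-back of the divisor $S$
to $\widetilde C$ gives
$$
  \int I\,d\nu_C=\frac{C\cdot S}{2g(C)-2}.
$$
By \eqref{eq-forms} this equals $\int\widehat\theta\,d\nu_C$.

Next consider $S$ itself, of geometric genus $g$. Its branches at a point
$\pi(x)$ are smooth and correspond to the discs $D_i$ through $x$. Say
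$\tilde f_S$ parametrizes $D_1$. The divisor
$\sum_{i\ne1}\tilde f_S^*D_i$ descends to $\widetilde S$. Its degree is the
sum of the local intersection numbers of all ordered pairs of distinct
branches of $S$, which is $2(p_a(S)-g)$. By \eqref{eq-unfold},
\eqref{eq-forms} and adjunction,
$$
  \int J\,d\nu_S=\frac{2(p_a(S)-g)-S^2}{2g-2}
  =\frac{K_X\cdot S-(2g-2)}{2g-2}=\frac\sigma2-1 .
$$

Finally consider $\nu_X$. For each $z\in\Delta$, the map $f\mapsto f(z)$ sends
$\nu_X$ to the normalized volume of $X$. In particular, almost no $f$ maps
into $S$. Let $s$ be a section defining $S$, and let $u=\log\|s\|^2$, an
integrable function on $X$. For almost all $f$, the Poincar\'e--Lelong formula
gives
$$
  I(f)=\int_\Delta\varphi\,f^*\theta+\int_\Delta(u\circ f)\,dd^c\varphi .
$$
Since $\nu_X$ is $A$-invariant, the first term has mean
$\int\widehat\theta\,d\nu_X$. By Fubini's theorem, the mean of the second
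term is the mean of $u$ times $\int_\Delta dd^c\varphi$, which is zero. So
$\int J\,d\nu_X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-equi}]
As $\Hol$ is compact, it suffices to show that every weak limit $\nu$ of a
subsequence of $(\nu_{C_n})$ equals $\nu_X$. Write $\nu$ as in
\eqref{eq-dec}. Fix an extremal curve $S$ and take $J$ from
Proposition~\ref{prop-noatom}. For large $n$ we have $C_n\ne S$. Lower
semicontinuity gives, along the subsequence,
\begin{equation}\label{eq-fatou}
  0=\liminf_n\int J\,d\nu_{C_n}\ \ge\ \int J\,d\nu
  =a_S\Bigl(\frac\sigma2-1\Bigr).
\end{equation}
Hence $a_S=0$ for every $S$, and $\nu=\nu_X$. The convergence of currents
follows from \eqref{eq-forms} and \eqref{eq-haar}, because
$K_X\cdot C_n/(2g(C_n)-2)\to\sigma/2$.
\end{proof}

\subsection{Consequences for negative curves}

\begin{corollary}\label{cor-ample}
For every $\varepsilon>0$ there is a $d>0$ such that all but finitely many
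curves $C\subset X$ with $\df(C)<d$ are ample and satisfy
$$
  C^2\ge(1-\varepsilon)\frac{(K_X\cdot C)^2}{K_X^2}.
$$
\end{corollary}

\begin{proof}
Otherwise there are pairwise distinct curves $C_n$ with $\df(C_n)<1/n$ for
which the conclusion fails. By Theorem~\ref{thm-equi}, the classes
$C_n/(K_X\cdot C_n)$ converge to $K_X/K_X^2$ in $N^1(X)_\R$. This is a
contradiction, since $K_X$ is ample, the ample cone is open, and the
intersection form is continuous.
\end{proof}

By the Hodge index theorem, this is asymptotically the largest
self-intersection that a curve of the given degree can have.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $d<1/3$ as in Corollary~\ref{cor-ample} for $\varepsilon=1/2$, and put
$\delta=3d$. All but finitely many negative curves have $\df(C)\ge d$, that
is, $K_X\cdot C\le(3-\delta)(g(C)-1)$. For these curves adjunction gives
$$
  C^2\ge2g(C)-2-K_X\cdot C\ge-(1-\delta)(g(C)-1).
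$$
If $C^2\ge0$, the bound on $C^2$ is trivial. If in addition $C$ is smooth,
then $K_X\cdot C\le2(g(C)-1)\le(3-\delta)(g(C)-1)$.
\end{proof}

\begin{question}
Can $\delta$ be chosen independently of $X$? Is there a surface $X$ carrying
curves of arbitrarily small positive defect?
\end{question}

\section{Ball quotients with infinitely many negative curves}\label{sect-inf}

By \cite{MT,KM}, Hecke translates of a Shimura curve yield only finitely many
negative curves. Applying the correspondences to abelian integrals instead
yields infinitely many.

\begin{theorem}\label{thm-inf}
Let $X=\Gamma\backslash\B^2$ be a compact arithmetic ball quotient that
contains a Shimura curve and admits a non-constant morphism to an elliptic
curve. Then some finite \'etale cover of $X$ contains infinitely many negative
curves.
\end{theorem}

\begin{proof}
By \cite[\S1]{MT}, the lattice $\Gamma$ comes from a Hermitian form in three
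variables over a CM field, and the Shimura curve is covered by the disc
orthogonal to a rational vector. The reflection $r$ in that vector is
rational. It therefore lies in the commensurator of $\Gamma$, which is dense
in $G$. Choose coordinates with $r(z_1,z_2)=(z_1,-z_2)$, so that the disc is
$\{z_2=0\}$.

Write the elliptic curve as $E=\C/\Lambda$. Let $M$ be the group of
holomorphic functions on $\B^2$ whose reduction modulo $\Lambda$ is invariant
under a finite index subgroup of $\Gamma$. By hypothesis $M$ contains a
non-constant function, and $M$ is stable under the commensurator. Let $W$ be
the closure of the complex span of $M$ for locally uniform convergence. Then
$W$ is stable under $G$.

We claim that $z_2$ and $z_1z_2$ lie in $W$. Averaging over scalar rotations
against characters shows that $W$ contains the homogeneous parts of its
elements. Some element of $W$ has non-zero differential at $0$, so $W$
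contains a non-zero linear form, and by $U(2)$-invariance all linear forms.
Composing $z_2$ with an automorphism gives $z_2/(1-tz_1)\in W$ for $0<t<1$.
Its quadratic part is $tz_1z_2$, which proves the claim.

For $F\in W$ put $F^-=F-F\circ r$. The continuous bilinear map
$(F_1,F_2)\mapsto dF_1^-\wedge dF_2^-$ does not vanish at $(z_2,z_1z_2)$. So
it does not vanish at some pair $F_1,F_2\in M$. The functions $F_1^-,F_2^-$
lie in $M$ and vanish on $\{z_2=0\}$. On a suitable finite \'etale cover $X'$
of $X$ they define a generically finite morphism
$$
  f=(f_1,f_2):X'\to E\times E
$$
that contracts a curve $S$ to the origin.

For $n\ge1$ consider the non-constant morphism $f_2-nf_1:X'\to E$. Let $\Psi_n$
be the fiber of its Stein factorization that contains $S$. Since
$\Psi_n^2=0$, while the curves contracted by $f$ have negative definite
intersection matrix, $\Psi_n$ has a component $C_n$ that is not contracted by
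$f$. Thus the connected fiber $\Psi_n$ is reducible, and $C_n^2<0$ by
Zariski's lemma. The curves $C_n$ are pairwise distinct, because $f(C_n)$ is
the graph of multiplication by $n$.
\end{proof}

\begin{example}
An explicit surface comes from a construction of Hirzebruch; see
\cite{Hir,BHH}. Let $\zeta=e^{\pi i/3}$ and $E=\C/\mathbb Z[\zeta]$. The four
curves $x=0$, $y=0$, $y=x$, $y=\zeta x$ on $E\times E$ meet pairwise only at
the origin. Let $B_1,\dots,B_4$ be their preimages under multiplication by
$3$, and let $B=\sum B_i$. Each $B_i$ is divisible by $3$ in the Picard group,
and the singularities of $B$ are $81$ ordinary quadruple points.

Let $Y$ be the blow-up at these points, with total exceptional divisor $R$,
and let $\widetilde B$ be the proper transform of $B$. Adjoin cube roots of
the equations of the four $B_i$, normalize, and take a connected component.
This gives a smooth finite cover $p:X\to Y$, ramified with index $3$ along the
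normal crossing divisor $\widetilde B+R$. We have
$$
  K_X=p^*\bigl(\tfrac23\widetilde B+\tfrac53R\bigr)=p^*\bigl(\tfrac23B-R\bigr).
$$
The class in brackets has degree $1$ on the components of $R$ and degree $9$
on those of $\widetilde B$. It is positive on all other curves, as $B$ is
ample. Moreover
$$
  \frac{K_X^2}{\deg p}=81\Bigl(\frac49\cdot12-1\Bigr)=351,\qquad
  \frac{c_2(X)}{\deg p}=81\Bigl(3-\frac63+\frac49\Bigr)=117 .
$$
So $K_X$ is ample with $K_X^2=3c_2(X)$, and $X$ is a ball quotient by Yau's
theorem. The proper transform on $Y$ of each curve $y=nx$ has
self-intersection $-9$, so its preimage in $X$ has a negative component. Hence
$X$ has infinitely many negative curves.
\end{example}

\section{Negativity of reducible curves}\label{sect-red}

For a reduced curve $C=C_1+\dots+C_k$, put $g(C)-1=\sum_i(g(C_i)-1)$, and
define $\df(C)$ as before.

\begin{proposition}
For every smooth compact ball quotient surface $X$ there are $\delta>0$ and
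$b\ge0$ such that every reduced curve $C\subset X$ satisfies
$$
  C^2\ge-(1-\delta)(g(C)-1)-b .
$$
\end{proposition}

\begin{proof}
Let $\nu_C$ be the average of the $\nu_{C_i}$ with weights proportional to
$g(C_i)-1$. Then \eqref{eq-forms} and Proposition~\ref{prop-limits} remain
valid. Consider a sequence of reduced curves with defect tending to $0$ and
canonical degree tending to infinity. A fixed extremal curve $S$ occurs at
most once in each of them, so its weight tends to $0$. Thus \eqref{eq-fatou}
still holds, the sequence equidistributes, and its members are eventually
ample.

It follows that there are $0<d<1/3$ and $b\ge0$ such that every reduced curve
with $C^2<0$ has $\df(C)\ge d$ or $K_X\cdot C\le b$. In either case the
assertion, with $\delta=3d$, follows from the adjunction inequality
$C^2\ge2g(C)-2-K_X\cdot C$.
\end{proof}

\end{document}
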